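\documentclass[12pt]{article}

\usepackage[top=1in,bottom=1.2in,left=1.35in,right=1.35in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the diameter three covering theorem for $2$-colored complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeBiasio, Gy\'arf\'as, and S\'ark\"ozy~\cite{DGS} showed that two monochromatic subgraphs of diameter at most three suffice to cover the vertices of any $2$-colored complete bipartite graph. We give a short proof of this theorem, which needs no minimal counterexample and no classification of colorings.
\end{abstract}

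\section{Introduction}

Throughout, $G=K[A,B]$ is a complete bipartite graph with finite nonempty partite classes $A$ and $B$, whose edges are colored red (color $1$) and blue (color $2$). The set of neighbors of $v$ in color $i$ is $N_i(v)$. For $X\subseteq A$ and $Y\subseteq B$, the graph $G_i[X,Y]$ has vertex set $X\cup Y$ and contains the edges of color $i$ between $X$ and $Y$. When we speak of two vertices, we allow them to be equal.

The Henderson--Ryser conjecture~\cite{HE} predicts that $r-1$ monochromatic components cover any $r$-colored complete graph; counterexamples with $r$ large have recently been announced~\cite{O}. For complete bipartite graphs, Gy\'arf\'as and Lehel conjectured that $2r-2$ components suffice, and this was verified for $2\le r\le5$ in~\cite{CFGLT}. Mili\'cevi\'c~\cite{MI} asked for covers whose members also have bounded diameter; see~\cite{DKMS,EMMP,P} for later work.

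Let $f(2)$ be the least $d$ such that every $2$-colored complete bipartite graph has a vertex cover by two monochromatic subgraphs of diameter at most $d$. The bounds $3\le f(2)\le4$ are due to DeBiasio, Kamel, McCourt, and Sheats~\cite{DKMS}, and the gap was closed by DeBiasio, Gy\'arf\'as, and S\'ark\"ozy.

\begin{theorem}[\cite{DGS}]\label{thm:main}
In any $2$-coloring of a complete bipartite graph, there are two monochromatic subgraphs of diameter at most $3$ which together contain all the vertices. Hence $f(2)=3$.
\end{theorem}

A complete multipartite graph with at least two parts has a spanning complete bipartite subgraph, so the same conclusion holds for it. For three or more parts this was known from the work of English, Mattes, McCourt, and Phillips~\cite{EMMP}.

The proof in~\cite{DGS} excludes special, equivalent, and nested vertices from a minimal counterexample and divides the remaining colorings into two types. One type is further reduced to \emph{strong} colorings, in which $B$ splits into pairs of oppositely colored vertices. These are handled with a shortest odd cycle in an auxiliary graph, followed by an extension argument.

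Our proof keeps three ideas from~\cite{DGS}: the two elementary covers reproved in Section~\ref{sec:properties}, and the adjacency relation of the auxiliary graph~\cite[Theorem~4.4]{DGS}, which we call being \emph{opposed}. Two things are new. First, one inclusion between neighborhoods (Lemma~\ref{lem:inclusion}) can take the place of the structure of a strong coloring, so the reductions and the two types are not needed. Second, the final cover can be written down directly in terms of inclusion-maximal neighborhoods, which removes both the odd cycle and the extension argument.

As in~\cite{DGS}, two subgraphs satisfying Theorem~\ref{thm:main} form a \emph{good cover}. If the edge $ab$ has color $i$, the \emph{double star with base edge $ab$} consists of the edges of color $i$ at $a$ or $b$. Its vertex set is $N_i(a)\cup N_i(b)$ and its diameter is at most $3$. For other subgraphs we use the following test; compare~\cite[Observation~1.5]{DGS}.

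\begin{observation}\label{obs}
If any two vertices in the same partite class of a bipartite graph $H$ share a neighbor in $H$, then $H$ has diameter at most $3$.
\end{observation}

\begin{proof}
Vertices in the same class are at distance at most $2$. If $x$ and $y$ are in different classes, then $x$ has a neighbor (apply the hypothesis to $x,x$), and this neighbor is within distance $2$ of $y$.
\end{proof}

Like the original proof, ours always gives a good cover in which one subgraph has radius at most two. It does not decide whether one subgraph can always be a double star~\cite[Question~1.6]{DGS}.

\section{An example}

The lower bound in Theorem~\ref{thm:main} comes from~\cite[Example~48]{DKMS}.

\begin{example}\label{ex:lower}
The red path $b_1a_1b_2a_2b_3a_3b_4$ and the blue path $b_2a_3b_1a_2b_4a_1b_3$ partition the edges of $K_{3,4}$. A monochromatic subgraph of diameter at most $2$ has at most three vertices, so two of them miss one of the seven vertices. Therefore $f(2)\ge3$.
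\end{example}

\section{Properties of a counterexample}\label{sec:properties}

We need two properties of a coloring with no good cover. The first is essentially~\cite[Proposition~3.4]{DGS}, and the second comes from the base edge covering of~\cite[Lemma~4.1]{DGS}.

\begin{lemma}\label{lem:class}
If $G$ has no good cover, then in one of its partite classes any two vertices share a blue neighbor.
\end{lemma}

\begin{proof}
Otherwise there are $a,a'\in A$ and $b,b'\in B$ with
\[
N_1(a)\cup N_1(a')=B\quad\text{and}\quad N_1(b)\cup N_1(b')=A.
\]
If $ab$ or $a'b'$ is blue, these equalities force both $ab'$ and $a'b$ to be red. So, exchanging $b$ and $b'$ if necessary, $ab$ and $a'b'$ are red. The double stars with these base edges cover $G$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:inclusion}
Suppose that $G$ has no good cover and that any two vertices of $A$ share a blue neighbor. Then for every $b\in B$ there is $b^*\in B$ with $N_2(b)\subseteq N_1(b^*)$.
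\end{lemma}

\begin{proof}
If there is no such $b^*$, then $b$ shares a blue neighbor with every vertex of $B$. Choose $a\in A$, with $ab$ red if possible, and let
\[
H=G_2[N_2(b)\cup\{a\},\,N_2(a)\cup\{b\}].
\]
Since $H$ contains all blue neighbors of $a$ and $b$, each of $a,b$ shares a neighbor in $H$ with every vertex in its own class of $H$. Any other two vertices in one class share the neighbor $a$ or $b$. By Observation~\ref{obs}, $H$ has diameter at most $3$.

The vertices outside $H$ lie in $N_1(a)\cup N_1(b)$. If $ab$ is red, the double star with base edge $ab$ covers them. If not, then $N_1(b)=\emptyset$ and the red star at $a$ covers them. Either way we have a good cover, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Suppose that $G$ has no good cover. By Lemma~\ref{lem:class}, we may assume that any two vertices of $A$ share a blue neighbor. By Lemma~\ref{lem:inclusion}, they also share a red neighbor. Fix $a\in A$ and put
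\[
B_1=N_1(a),\qquad B_2=N_2(a),\qquad T(x)=N_1(x)\cap B_2\quad\text{for }x\in A.
\]
Note that $B_2\ne\emptyset$. Call $y,z\in A$ \emph{opposed} if they share no red neighbor in $B_1$. Then
\begin{equation}\label{eq:key}
B_2\setminus T(y)\subsetneq T(z)\qquad\text{whenever $y$ and $z$ are opposed.}
\end{equation}
Indeed, if some $b\in B_2$ were a blue neighbor of both $y$ and $z$, then $b^*$ would be a red neighbor of $a$, $y$, and $z$, so $y$ and $z$ would not be opposed. This gives the inclusion. It is strict because $y$ and $z$ share a red neighbor, which must lie in $B_2$.

Let $D$ be the set of vertices of $A$ that are opposed to some vertex. For $b\in B_2$, let $D_b=D\cap N_1(b)$.

\begin{claim}
For every $b\in B_2$, the graph $G_1[A\setminus D_b,B_1]$ has diameter at most $3$.
\end{claim}

\begin{proof}
Of two opposed vertices, at least one is a red neighbor of $b$ by~\eqref{eq:key}, and so lies in $D_b$. Hence any two vertices of $A\setminus D_b$ share a red neighbor in $B_1$. Any two vertices of $B_1$ share the red neighbor $a$, and $a\notin D_b$ because $ab$ is blue. Now apply Observation~\ref{obs}.
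\end{proof}

It remains to cover $D_b\cup B_2$, for some $b\in B_2$, by one monochromatic subgraph of diameter at most $3$. If two vertices $b,b'\in B_2$ share no red neighbor in $D$, then $D_b\subseteq N_2(b')$, and the blue double star with base edge $ab'$ does this.

So assume that any two vertices of $B_2$ lie together in a member of the family $\{T(x):x\in D\}$. Let $M$ be the set of those $x\in D$ for which $T(x)$ is inclusion-maximal in this family. Take any $b\in B_2$. We check that Observation~\ref{obs} applies to
\[
G_1[D_b\cup M,\,B_2].
\]
Any two vertices of $B_2$ lie together in a maximal member of the family, so they share a red neighbor in $M$. Any two vertices of $D_b$ share the red neighbor $b$. Finally, let $x\in M$ and $y\in D$, and choose $z\in D$ opposed to $y$. If $x$ and $y$ shared no red neighbor in $B_2$, then~\eqref{eq:key} would give
\[
T(x)\subseteq B_2\setminus T(y)\subsetneq T(z),
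\]
contrary to the maximality of $T(x)$.

Thus $G$ has a good cover after all. This proves $f(2)\le3$, and equality follows from Example~\ref{ex:lower}.\qed

\end{document}
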